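\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand\fp{\mathfrak p}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathcal H}
\def\poch(#1){(\!(#1)\!)}

\begin{document}

\title[The Engli\v s--Zhang theorem]{An elementary proof of the
Engli\v s--Zhang theorem on line bundles over compact Hermitian
symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Engli\v s and Zhang found the Szeg\"o kernels of the homogeneous disc
bundles over compact Hermitian symmetric spaces, and obtained
non-spherical boundaries whose Szeg\"o and Bergman kernels have no
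logarithmic term. We prove these results by calculus, starting from
polar coordinates. The logarithmic terms vanish because an
integer-valued rational function is a polynomial. The closed form of
the kernels takes one integration by parts, due to Aomoto. In rank at
least two, a local CR equivalence with the sphere is excluded by
differentiating the equation of the sphere four times.
\end{abstract}

\maketitle

\section{Introduction}
At the boundary of a smoothly bounded strictly pseudoconvex domain, the
singularity of the Bergman or the Szeg\"o kernel consists of a pole and
a logarithmic term \cite{Fe,BoS}. For the ball only the pole is present,
and Ramadanov \cite{Ra} conjectured that no other such domain in $\CC^n$
has a Bergman kernel with this property, up to biholomorphism. For
domains in complex manifolds the conjecture leads to two questions; see
\cite{LT,EZ}.

\begin{question}\label{Q1}
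If the Szeg\"o kernel of the disc bundle of a negative line bundle over
a simply connected K\"ahler manifold has no logarithmic term, must the
circle bundle be diffeomorphic to a sphere?
\end{question}

\begin{question}\label{Q2}
If the Bergman kernel of a smoothly bounded strictly pseudoconvex domain
in a complex manifold has no logarithmic term, must the boundary be
locally CR equivalent to a sphere?
\end{question}

Engli\v s and Zhang \cite{EZ} answered both in the negative. Their main
theorem gives the Szeg\"o kernel of a homogeneous disc bundle over a
compact Hermitian symmetric space in closed form, as a polynomial in the
reciprocal of the defining function. Its proof quotes the evaluation of
a Selberg integral by Gindikin Gamma functions \cite{Se,FK}. (The
resulting polynomial is known as the Hua polynomial; see \cite{RY} and
\cite[\S8]{LPZ}.) Over Grassmannians of higher rank they show that the
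boundary is not spherical, using the classification of homogeneous
spherical hypersurfaces by Burns and Shnider \cite{BuS} and a cohomology
computation.

Arezzo, Loi and Zuddas \cite{ALZ} obtained the vanishing of the Szeg\"o
logarithmic term, without the closed form, for all homogeneous Hodge
manifolds from the Riemann--Roch theorem. They too use \cite{BuS} for
non-sphericity. The Bergman kernel is treated in \cite{LMZ}. Ebenfelt,
Xiao and Xu \cite{EXX2} cover all compact locally homogeneous bases by
means of the Tian--Yau--Zelditch--Catlin expansion (see also
\cite{EXX3}), and they decide sphericity \cite{EXX1} through the work of
Webster \cite{We1} and Bryant \cite{Br} on Bochner-flat metrics.

In this paper we return to the setting of \cite{EZ} and prove the
results there, including the closed form and the leading coefficient,
without any of these tools. We keep the polar coordinates and the
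expansion along the fibres used in \cite{EZ}. The $m$-th coefficient of
the kernel is both a dimension and the reciprocal of an integral $I(m)$
(Lemma~\ref{kernel}). The first description makes it an integer and the
second a rational function of $m$, so it is a polynomial
(Lemma~\ref{poly}). This removes the logarithmic terms, with no index
theorem and no evaluation of $I(m)$. To name the polynomial we need only
the ratio $I(m+1)/I(m)$. It is given by the integration by parts that
opens Aomoto's proof of Selberg's formula \cite{Ao}, which we carry out
in full (Lemma~\ref{closed}). Finally, non-sphericity is a short local
computation in two coordinate directions (Corollary~\ref{nonsph}). It is
the same for all spaces of rank at least two, and involves no topology,
classification or CR curvature theory.

\section{Compact Hermitian symmetric spaces}
Let $M=G^*/K$ be an irreducible Hermitian symmetric space of compact
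type, with $G^*$ compact and simply connected. Let $r$ be its rank and
$a,b$ its characteristic multiplicities. These are non-negative
integers, and $a\ge1$ if $r\ge2$. The dimension and the genus of $M$ are
$$
n=r+\tfrac12r(r-1)a+rb,\qquad p=(r-1)a+b+2 .
$$
The Harish-Chandra chart $\fp^+\cong\CC^n$ is the complement of a proper
analytic subset of $M$, and $K$ acts linearly on it. The Jordan canonical
polynomial $h(z,w)$ is a polynomial in $z$ and $\bar w$ with $h(z,0)=1$.
We write $dV$ for Lebesgue measure. We use the following standard
structure theory; see \cite{Lo}, \cite{FK} and \cite[Ch.~I, \S5]{He}.

\begin{itemize}
\item[(i)] There is a homogeneous Hermitian holomorphic line bundle $L$
with $L^p=\wedge^nT^{(1,0)}M$. Over $\fp^+$ it has a holomorphic frame
$e$ with $e^p=\partial_1\wedge\dots\wedge\partial_n$ and
$\|e(z)\|^2=h(z,-z)^{-1}$. The invariant probability measure on $M$ is
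$\omega^n=C_0\,h(z,-z)^{-p}\,dV(z)$, with $C_0$ a constant.

\item[(ii)] There are $u_1,\dots,u_r\in\fp^+$ such that every
$z\in\fp^+$ has the form $k\sum\zeta_ju_j$ with $k\in K$,
$\zeta_j\in\CC$, and for any such expression
$$h(z,-z)=\prod_j(1+|\zeta_j|^2).$$
In particular $h(z,-z)$ is an even function of $z$ and is at least $1$.

\item[(iii)] There is a constant $C$ such that, for $K$-invariant
$f\ge0$,
$$
\int_{\fp^+}f\,dV=C\int_{(0,\infty)^r}f\Big(\sum t_ju_j\Big)
\prod_jt_j^{2b+1}\prod_{i<j}|t_i^2-t_j^2|^a\,dt .
$$
\end{itemize}
For a Grassmannian, $\fp^+$ is a space of matrices,
$h(z,-w)=\det(1+zw^*)$, and (ii), (iii) are the singular value
decomposition and its Jacobian.

For $m\in\ZZ$ put $I(m)=\int_{\fp^+}h(z,-z)^{-m}\,\omega^n$, so that
$I(0)=1$. In the variables $x_j=(1+t_j^2)^{-1}$ the density in (iii)
acquires the factor $\prod x_j^{-2-b-(r-1)a}=\prod x_j^{-p}$, which
cancels $h^{-p}$. Hence, with $C'$ independent of $m$,
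\begin{equation}\label{I}
I(m)=C'\int_{(0,1)^r}W_m\,dx,\qquad
W_m=\prod_jx_j^m(1-x_j)^b\prod_{i<j}|x_i-x_j|^a .
\end{equation}
The integral diverges at $x_1=0$ if $m<0$, and is finite if $m\ge0$.

The formulas of \cite{EZ} are written with
$\Gamma_M(c)=\prod_{k=1}^r\Gamma(c-\frac a2(k-1))$ and
$\poch(c)_s=\Gamma_M(c+s)/\Gamma_M(c)$. We abbreviate
$$
\chi(s)=\poch(s+p-\tfrac nr)_{\frac nr},\qquad P(s)=\chi(s)/\chi(0).
$$
Since $p-\frac nr=1+\frac a2(r-1)$, listing the factors of the
denominator in reverse order gives
\begin{equation}\label{chi}
\chi(s)=\prod_{k=1}^r
\frac{\Gamma(s+p-\frac a2(k-1))}{\Gamma(s+1+\frac a2(k-1))}.
\end{equation}
The two arguments in the $k$-th quotient differ by the positive integer
$1+b+(r-k)a$. So $\chi$ is a monic polynomial of degree $n$. The first
quotient shows that it vanishes at $-1,\dots,-(p-1)$.

\section{Szeg\"o and Bergman kernels of the disc bundles}
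For $m\in\ZZ$ let $\HH_m$ be the finite-dimensional space of holomorphic
sections of $L^m$ over $M$. We identify a section $fe^m$ with the entire
function $f$ on $\fp^+$, and use the invariant norm
$\|f\|_m^2=\int|f(z)|^2h(z,-z)^{-m}\,\omega^n$. The first lemma is a
form of Schur orthogonality. Its opening step is the usual homogeneity
argument; cf.~\cite{Rw,ALZ}.

\begin{lemma}\label{kernel}
If $m<0$ then $\HH_m=0$. If $m\ge0$ then $d_m:=\dim\HH_m$ equals
$1/I(m)$, and every orthonormal basis $\{f_j\}$ of $\HH_m$ satisfies
\begin{equation}\label{rk}
\sum_jf_j(z)\overline{f_j(w)}=d_m\,h(z,-w)^m .
\end{equation}
\end{lemma}

\begin{proof}
Let $m\in\ZZ$ and suppose that $d_m=\dim\HH_m>0$. The function
$\sum|f_j(z)|^2h(z,-z)^{-m}$ on $M$ does not depend on the orthonormal
basis. It is therefore $G^*$-invariant, hence constant, and integration
shows that the constant is $d_m$. This is \eqref{rk} for $w=z$. Both
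sides of \eqref{rk} are holomorphic in $(z,\bar w)$ near the origin, so
they agree there, and everywhere if $m\ge0$. Setting $w=0$ we get
$\sum\overline{f_j(0)}f_j=d_m$. Taking squared norms,
$$
d_m^2\,I(m)=\sum_j|f_j(0)|^2=d_m .
$$
Thus $I(m)=1/d_m$ is finite, and $m\ge0$. Conversely, for $m\ge0$ the
section $e^m$ is bounded by (ii). It extends to $M$ by Riemann's
extension theorem, so $d_m>0$.
\end{proof}

The next two lemmas are independent of each other. The first suffices
for the vanishing of the logarithmic terms, and hence for all the
counterexamples. The second suffices for everything, including the
closed form.

\begin{lemma}\label{poly}
For $m\ge0$, $d_m$ is a polynomial in $m$.
\end{lemma}

\begin{proof}
By symmetry we may restrict \eqref{I} to the simplex
$0<x_1<\dots<x_r<1$, at the cost of a factor $r!$. There $W_m$ is
$(x_1\cdots x_r)^m$ times a fixed polynomial with integer coefficients,
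and the integral of $\prod x_j^{m+l_j}$ is
$\prod_k(km+k+l_1+\dots+l_k)^{-1}$. Hence $d_m=I(0)/I(m)$ is a rational
function of $m$ with rational coefficients.

We conclude by a classical argument (cf.~\cite[Part~VIII]{PS}). Write
$d_m=Q(m)+R(m)$, where $Q\in\QQ[m]$ and $R$ is rational and vanishes at
infinity. If $N$ is a common denominator of the coefficients of $Q$,
then the numbers $NR(m)$ are integers tending to $0$. So $R$ has
infinitely many zeros, and $R=0$.
\end{proof}

\begin{lemma}\label{closed}
For $m\ge0$, $d_m=P(m)$.
\end{lemma}

\begin{proof}
Following Aomoto \cite{Ao}, we pass from $I(m)$ to $I(m+1)$ one variable
at a time. Put $\langle g\rangle=C'\int_{(0,1)^r}gW_m\,dx$ and
$A_k=\langle x_1\cdots x_k\rangle$, so that $A_0=I(m)$ and $A_r=I(m+1)$.
For $1\le k\le r$ the Lipschitz function $x_1\cdots x_k(1-x_k)W_m$
vanishes at $x_k=0$ and $x_k=1$. Its $x_k$-derivative therefore has
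integral zero:
$$
(m+1)A_{k-1}-(m+b+2)A_k
+a\sum_{j\ne k}\Big\langle\frac{x_1\cdots x_k(1-x_k)}{x_k-x_j}\Big\rangle=0 .
$$
The integrals converge, since $a\ge1$ when the sum is not empty. Average
the $j$-th integrand with its image under $x_j\leftrightarrow x_k$. The
fraction becomes $-\frac12x_1\cdots x_k$ if $j<k$, and
$\frac12x_1\cdots x_{k-1}(1-x_k-x_j)$ if $j>k$. So the $j$-th term is
$-\frac12A_k$ or $\frac12A_{k-1}-A_k$ respectively, and
$$
\big(m+1+\tfrac a2(r-k)\big)A_{k-1}=\big(m+p-\tfrac a2(k-1)\big)A_k .
$$
Multiplying over $k$ and comparing with \eqref{chi}, we get
$d_{m+1}/d_m=A_0/A_r=\chi(m+1)/\chi(m)$. Since $d_0=1$, the lemma
follows.
\end{proof}

Fix an integer $\mu\ge1$. Let $D_\mu$ and $S_\mu$ be the unit disc and
circle bundles of the negative line bundle $L^{*\mu}$. Giving the point
$\lambda\,e(z)^{-\mu}$ the coordinates $(z,\lambda)$, the part of
$D_\mu$ over $\fp^+$ is
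$$
\Omega=\{(z,\lambda):|\lambda|^2h(z,-z)^\mu<1\}.
$$
For $(z,\alpha),(w,\beta)\in\Omega$ put
$$
t=\alpha\bar\beta\,h(z,-w)^\mu,\qquad\rho=t-1 .
$$
On the diagonal, $\rho$ is the defining function $\|\xi\|^2-1$ of
$D_\mu$. By \eqref{rk} and the Cauchy--Schwarz inequality, $|t|<1$. A
real polynomial $q$ of degree $d$ can be written as
$q(\nu)=\sum_{k=0}^dq_k\binom{\nu+k}k$, where $q_d$ is $d!$ times its
leading coefficient. The binomial series then gives
\begin{equation}\label{sum}
\sum_{\nu=0}^\infty q(\nu)t^\nu=\sum_{k=0}^dq_k\,(-\rho)^{-k-1}.
\end{equation}

The Szeg\"o kernel is the reproducing kernel of the Hardy space of
holomorphic functions $\phi$ on $D_\mu$ with
$\|\phi\|^2=\sup_{0<\tau<1}\int_{S_\mu}|\phi(\tau\xi)|^2\,d\sigma(\xi)
<\infty$. Here $d\sigma=\omega^n\wedge d\theta/2\pi$ is the invariant
probability measure on $S_\mu$. We can now prove the main theorem of
\cite{EZ} (Theorems 3.2 and 3.4 there).

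\begin{theorem}\label{szego}
The Szeg\"o kernel of $D_\mu$ is
$$
K(z,\alpha;w,\beta)=\sum_{\nu=0}^\infty
\frac{\poch(\mu\nu+p-\tfrac nr)_{\frac nr}}{\poch(p-\tfrac nr)_{\frac nr}}
\,h(z,-w)^{\mu\nu}(\alpha\bar\beta)^\nu
=\sum_{j=0}^nc_j\,\rho^{\,j-n-1},
$$
where the $c_j$ are real constants and
$c_0=(-1)^{n+1}n!\,\mu^n/\poch(p-\tfrac nr)_{\frac nr}$. In particular it
has no logarithmic term.
\end{theorem}

\begin{proof}
Expand a holomorphic function on $D_\mu$ along the fibres,
$\phi=\sum_\nu f_\nu(z)\lambda^\nu$. The term of degree $\nu$ is a
holomorphic section of $L^{\mu\nu}$ over all of $M$, and every such
section occurs. Since $|\lambda|^2=h(z,-z)^{-\mu}$ on $S_\mu$,
Parseval's identity gives $\|\phi\|^2=\sum\|f_\nu\|_{\mu\nu}^2$. So the
Hardy space is the orthogonal sum of the spaces
$\lambda^\nu\HH_{\mu\nu}$, and by Lemmas \ref{kernel} and~\ref{closed}
$$
K=\sum_\nu d_{\mu\nu}\,t^\nu=\sum_\nu P(\mu\nu)\,t^\nu .
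$$
Apply \eqref{sum} to $P(\mu\nu)$, which has degree $n$ and leading
coefficient $\mu^n/\chi(0)$.
\end{proof}

The Bergman space of $D_\mu$ consists of the square-integrable
holomorphic $(n+1,0)$-forms. We write such a form as
$\phi\,dz_1\wedge\dots\wedge dz_n\wedge d\lambda$ on $\Omega$, normalize
its squared norm to be $\int_\Omega|\phi|^2\,dV$, and denote by $K^*$
the coefficient of the Bergman kernel in these coordinates.

\begin{theorem}\label{bergman}
The Bergman kernel of $D_\mu$ is given by
$$
K^*(z,\alpha;w,\beta)=\frac{C_0}\pi\sum_{\nu=0}^\infty(\nu+1)\,
P(\mu\nu+\mu-p)\,h(z,-w)^{\mu\nu+\mu-p}(\alpha\bar\beta)^\nu ,
$$
the terms with a negative power of $h$ being zero. Where $h(z,-w)\ne0$,
$$
K^*(z,\alpha;w,\beta)=h(z,-w)^{\mu-p}\sum_{j=0}^{n+1}c'_j\,\rho^{\,j-n-2},
$$
with real constants $c'_j$ and
$c'_0=(-1)^{n+2}C_0\,(n+1)!\,\mu^n/(\pi\chi(0))$. In particular it has no
logarithmic term.
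\end{theorem}

\begin{proof}
Expand $\phi=\sum f_\nu(z)\lambda^\nu$ again, and write
$dz=dz_1\wedge\dots\wedge dz_n$. Under a change of chart and frame,
$\lambda^\nu dz\wedge d\lambda$ transforms like $\lambda^{\nu+1}dz$. So
$f_\nu$ now ranges over the holomorphic sections of
$L^{\mu(\nu+1)}\otimes L^{-p}$. Integration over the fibres gives
$$
\int_\Omega|\phi|^2\,dV
=\sum_\nu\frac\pi{\nu+1}\int_{\fp^+}|f_\nu|^2\,h(z,-z)^{-\mu(\nu+1)}\,dV
=\sum_\nu\frac{\pi\,\|f_\nu\|^2_{\mu\nu+\mu-p}}{C_0(\nu+1)} .
$$
The index $m=\mu\nu+\mu-p$ exceeds $-p$, so if it is negative then both
$\HH_m$ and $P(m)$ vanish. Lemmas \ref{kernel} and~\ref{closed} give the
first formula, and \eqref{sum} gives the second. Finally,
$C_0h(z,-z)^{\mu-p}\,dV$ is the product of $\omega^n$ and the area
element of the fibres, a smooth volume form on all of $L^{*\mu}$. So the
expansion on the diagonal holds on all of $D_\mu$ by continuity.
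\end{proof}

If Lemma~\ref{poly} is used in place of Lemma~\ref{closed}, the same two
proofs show that $K$ and $h^{p-\mu}K^*$ are Laurent polynomials in
$\rho$. This already excludes logarithmic terms.

\begin{remark}
Theorem~\ref{bergman} differs from Theorems 3.3 and 3.5 in the arXiv
version of \cite{EZ}, where the norm is computed with the weighted
measure $\omega^n\,dV(\lambda)$ on $\Omega$. Our proof covers that norm
too. Its square is $\sum\frac\pi{\nu+1}\|f_\nu\|^2_{\mu\nu+\mu}$, and an
entire function with $\|f\|_m<\infty$ lies in $\HH_m$, because
square-integrable holomorphic functions extend across proper analytic
subsets (see \cite[Lemma~4.1]{LMZ}). The weighted kernel is therefore
$$
\frac{h(z,-w)^\mu}\pi\sum_{\nu=0}^\infty(\nu+1)P(\mu\nu+\mu)\,t^\nu .
$$
By \eqref{sum} this is $h^\mu$ times a real linear combination of
$\rho^{-n-2},\dots,\rho^{-1}$, with the leading coefficient $c'_0/C_0$
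stated in \cite{EZ}. The series printed there has $P(\mu\nu)$ and $h$
where $P(\mu\nu+\mu)$ and $h^\mu$ are needed. None of this affects the
conclusions of \cite{EZ} about logarithmic terms.
\end{remark}

It remains to distinguish these domains from the ball. The first
corollary answers Question~\ref{Q1}.

\begin{corollary}
The Szeg\"o and Bergman kernels of $D_\mu$ have no logarithmic term, but
$D_\mu$ is not biholomorphic to a ball. If $M=\CC P^n$ and $\mu>1$, then
$S_\mu$ is not diffeomorphic to a sphere. If $M=U(l)/(U(k)\times U(l-k))$
with $2\le k\le l-k$, then $S_\mu$ is not diffeomorphic to a sphere or a
lens space for any $\mu\ge1$.
\end{corollary}

\begin{proof}
A holomorphic map from $D_\mu$ to a ball is constant on the compact zero
section, so it is not injective. For $M=\CC P^n$ the bundle $L^*$ is
tautological, and $\xi\mapsto\xi^{\otimes\mu}$ identifies $S_\mu$ with
$S^{2n+1}/\ZZ_\mu$, whose fundamental group is $\ZZ_\mu$. For the
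Grassmannian, the exact sequence
$$
\pi_4(M)\to\pi_3(U(k)\times U(l-k))=\ZZ^2\to\pi_3(U(l))=\ZZ
$$
shows that $\pi_4(M)\ne0$, and $\pi_4(S_\mu)\cong\pi_4(M)$ because the
fibre is a circle. Spheres and lens spaces of dimension $2n+1\ge9$ have
$\pi_4=0$.
\end{proof}

The second corollary answers Question~\ref{Q2}. It was stated for
Grassmannians in \cite{EZ}; the non-sphericity for the other spaces is
contained in \cite{ALZ}.

\begin{corollary}\label{nonsph}
If $r\ge2$, then $S_\mu$ is not locally CR equivalent to the sphere at
any point, although neither kernel has a logarithmic term.
\end{corollary}

\begin{proof}
Put $\varphi=\mu\log h(z,-z)$, and use the coordinates $(z,\theta)$ on
$S_\mu$ given by $\lambda=e^{i\theta-\varphi/2}$. For $v\in\CC^n$ let
$\partial_v=\sum v_k\,\partial/\partial z_k$. Subscripts $v$ and $\bar v$
on $\varphi$ denote the derivatives $\partial_v$ and $\bar\partial_v$,
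and a subscript $k$ stands for the $k$-th coordinate vector. Set
$$
T=-i\partial_\theta,\qquad Z_v=\partial_v-\tfrac12\varphi_vT,\qquad
\bar Z_v=\bar\partial_v+\tfrac12\varphi_{\bar v}T .
$$
The fields $\bar Z_v$ annihilate $z$ and $\lambda$, so they are the
tangential Cauchy--Riemann operators. All these fields commute with $T$,
and $[Z_v,\bar Z_w]=\varphi_{v\bar w}T$.

The group $G^*\times S^1$ acts transitively on $S_\mu$ by CR
automorphisms. So it suffices to exclude a CR diffeomorphism $F$ from a
neighbourhood of $(z,\theta)=(0,0)$ onto an open subset of the unit
sphere of $\CC^{n+1}$. Suppose that $F$ exists. A tangent space of the
sphere spans $\CC^{n+1}$ over $\CC$, and $\bar Z_kF=0$. Hence
$Z_1F,\dots,Z_nF,TF$ is a basis of $\CC^{n+1}$ at each point.

Take $v=u_1+u_2$ and $w=u_1-u_2$. Applying $Z_k$ and $Z_v^2$ to
$\sum F_j\bar F_j=1$ shows that $Z_kF$ and $Z_v^2F$ lie in the
$n$-dimensional space $F^\perp$. Therefore
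$$
Z_v^2F=\sum_k\gamma_k\,Z_kF
$$
with smooth functions $\gamma_k$. Apply $\bar Z_w$ and commute it to the
right, where it annihilates $F$:
\begin{equation}\label{third}
-\varphi_{vv\bar w}\,TF-2\varphi_{v\bar w}\,Z_vTF
=\sum_k(\bar Z_w\gamma_k)\,Z_kF-\sum_k\gamma_k\varphi_{k\bar w}\,TF .
\end{equation}
By (ii), at $z=\zeta_1u_1+\zeta_2u_2$ we have
$\varphi_{v\bar w}=\mu(1+|\zeta_1|^2)^{-2}-\mu(1+|\zeta_2|^2)^{-2}$. So
on the submanifold $\Sigma=\{(z,\theta):z=\zeta w,\ \zeta\in\CC\}$,
$$
\varphi_{v\bar w}=0,\qquad
\varphi_{vv\bar w}=-4\mu\bar\zeta\,(1+|\zeta|^2)^{-3}.
$$
Comparing coefficients in \eqref{third}, we find that on $\Sigma$
$$
\bar Z_w\gamma_k=0,\qquad
-4\mu\bar\zeta\,(1+|\zeta|^2)^{-3}=\sum_k\gamma_k\varphi_{k\bar w}.
$$
The field $\bar Z_w$ is tangent to $\Sigma$, so we may apply it to the
last identity. At the origin this gives
$$
-4\mu=\sum_k\gamma_k(0,0)\,\varphi_{k\bar w\bar w}(0).
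$$
But $\varphi$ is even, so its third derivatives vanish at $0$. This is a
contradiction.
\end{proof}

We close with the origin of the last computation. The number
$\varphi_{vv\bar w\bar w}(0)=-4\mu$ is, up to normalization, a component
of the Chern--Moser tensor \cite{CM,We1}, and the argument is a special
case of the Gauss equation for CR maps into spheres \cite{We2}. Working
along $\Sigma$, where $v$ and $w$ stay orthogonal for the Levi form, is
what allows us to do without the tensor and its invariance.

\end{document}
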